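\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right|}
\newcommand{\interp}[1]{\left\llbracket#1\right\rrbracket}
\newcommand{\rewrites}{\leadsto}
\newcommand{\bits}{\{0,1\}}
\newcommand{\tk}[3]{(#1\to #2,\,#3)}
\newcommand{\val}{\operatorname{val}}
\newcommand{\phase}[1]{\mathrm{e}^{\mathrm{i}#1}}

\title{A Short Proof of Correctness for the ZX Token Machine}
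\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The token machine of Chardonnet, Valiron and Vilmart evaluates a
  ZX-diagram by letting tokens diffuse and collide asynchronously.
  Their main theorem says that the machine, started on any wire of a
  connected diagram, computes the standard interpretation. We give a
  short, self-contained proof. In each term of a run, the tokens sit
  exactly on the edges entering the unvisited part of the diagram. A
  step removes one vertex from that part and sums over the labels of
  the edges it uncovers. Termination, uniqueness of the result and
  correctness all follow from this one computation.
\end{abstract}

\section{Introduction}

A quantum computation is usually given its meaning globally, as a
linear map. In the ZX-Calculus~\cite{zx}, the computation is drawn as a
diagram, and the map, called the \emph{standard interpretation}, is
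obtained by composing the matrices of the generators. Geometry of
Interaction~\cite{goi,dr} offers a local alternative, in which meaning
is carried by \emph{tokens} travelling along wires. It was applied to
quantum programs in~\cite{parallel}, with tokens that wait for each
other at the gates.

Chardonnet, Valiron and Vilmart~\cite{cvv} (see also~\cite{thesis})
designed a token machine for ZX-diagrams in which no token waits.
Tokens are copied at spiders, enter superpositions at Hadamard gates,
and annihilate when they meet. The main result of~\cite{cvv} is the
\emph{Arbitrary Wire Initialisation} theorem: two opposite tokens placed
on any wire of a connected diagram compute its standard interpretation,
whatever the order of the moves.

The proof in~\cite{cvv}, which is the only earlier one we know, has four
stages. Termination is derived from invariants on paths and cycles,
through a lemma that rewinds a run. Confluence is derived from an
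analysis of the possible pairs of rewrites. Runs from a single input
token are then evaluated by induction on the diagram, splitting it into
connected components at each spider. Finally the chosen wire is cut,
with two cases according to whether the diagram stays connected.

\emph{We replace these four stages by one invariant, which gives the
final result of a run in terms of any of its intermediate states.}

Every monomial that appears after the first step is a \emph{front}: for
some set $U$ of unvisited vertices, it has one token on each edge
entering $U$ and no other token. Its \emph{value} is the tensor
contraction of $U$, with the bits of the tokens plugged in. A step
removes a vertex from $U$, so the machine stops. A step preserves the
value, and a front that cannot move is equal to its own value, so the
machine stops on the value it started with.

This differs from~\cite{cvv} in three ways. First, paths and cycles play
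no part in the termination argument. Second, two runs are never
compared: confluence is a consequence of the invariant, where it was a
tool for computing the result. Third, the diagram is never cut or
deformed, and one formula covers all the generators. The only induction
on diagrams is the routine one that writes a product of matrices as a
sum over indices.

The expression of a tensor network as a sum over edge labellings is
classical, as is its evaluation by absorbing one vertex at a time. The
closest account is the \emph{bubbling} of Arad and
Landau~\cite{aradlandau}, whose swallowing operator is the matrix that
appears in our Lemma~\ref{lem:step}. A bubbling fixes one order of the
vertices. In the token machine, different terms may follow different
orders and later merge or cancel, and no record of the visited vertices
is kept. What we add is that the collisions maintain the boundary of a
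bubble in each term, and that this boundary alone determines a conserved
quantity. Our termination measure is a numerical form of the multiset
ordering~\cite{dm}. The height functions of
Section~\ref{sec:extension}, which the main proof does not use, come
from the work of Pretzel~\cite{pretzel} and Propp~\cite{propp} on graph
orientations.

\medskip
\noindent
\textbf{Plan of the paper.}
Section~\ref{sec:zx} recalls ZX-diagrams and their interpretation.
Section~\ref{sec:machine} recalls the machine, introduces fronts and
ends with the main theorem. Section~\ref{sec:extension} applies the
method to the other initial states considered in~\cite{cvv}. The
appendices contain all the proofs. Appendix~\ref{app:main} is the
complete proof of the main theorem, and it relies on no outside result.

\section{The ZX-Calculus}
\label{sec:zx}

\subsection{Diagrams and their Graphs}

ZX-diagrams are built by sequential composition $\circ$ and parallel
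composition $\otimes$ from the identity, the swap, the cup, the cap, the
Hadamard gate, and the green spiders with any angle
$\alpha\in\mathbb R$ and any numbers of inputs and outputs. A red spider
abbreviates a green one with a Hadamard gate on each leg. Diagrams are
read from top to bottom. We write $a_1,\dots,a_n$ for the input edges of
a diagram $D$ and $b_1,\dots,b_m$ for its output edges.

We view $D$ as a finite multigraph with vertex set $W$ and edge set $E$.
Identities and swaps only prolong and cross edges. Each spider, Hadamard
gate, cup and cap is a vertex, called a \emph{generator}, and $V$ is the
set of generators. We also put a \emph{boundary vertex}, of degree one,
at the top of each input edge and at the bottom of each output edge.
Every edge then has an upper end and a lower end. These are distinct,
because a wire can only turn back at a cup or a cap, and those are
vertices. The diagram is \emph{connected} when this graph is.

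\begin{convention}
  We write $E(w)$ for the set of edges at a vertex $w$, and $f^w$ for
  the other end of an edge $f\in E(w)$. A \emph{labelling} of
  $F\subseteq E$ is an element $\sigma=(\sigma_f)_{f\in F}$ of
  $\bits^F$. Labellings of disjoint sets are combined with $\cup$. An
  expression that depends on a labelling ignores the labels it does not
  mention.
\end{convention}

\subsection{Standard Interpretation}

A generator $v$ gives a \emph{weight} $T_v(\sigma)$ to each labelling
$\sigma$ of $E(v)$. With $\delta$ the Kronecker delta,
\[
  T_v(\sigma)=
  \begin{cases}
    \prod_{f\in E(v)}\delta_{0,\sigma_f}
      +\phase{\alpha}\prod_{f\in E(v)}\delta_{1,\sigma_f}
      &\text{for a green spider of angle $\alpha$,}\\[3pt]
    \delta_{\sigma_f,\sigma_g}
      &\text{for a cup or a cap with edges $f,g$,}\\[3pt]
    (-1)^{\sigma_f\sigma_g}/\sqrt2
      &\text{for a Hadamard gate with edges $f,g$.}
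  \end{cases}
\]
The standard interpretation
$\interp D:\mathbb C^{2^n}\to\mathbb C^{2^m}$ sends a generator to the
matrix whose entries are its weights. It sends the identity and the swap
to the corresponding permutation matrices, $\circ$ to the matrix product
and $\otimes$ to the Kronecker product. Unfolding this definition gives
a familiar formula.

\begin{lemma}[Sum over Labellings]
  \label{lem:sum}
  For every diagram $D$ and all $p\in\bits^n$ and $q\in\bits^m$,
  \[
    \bra q\interp D\ket p=\sum_\sigma\ \prod_{v\in V}T_v(\sigma),
  \]
  where $\sigma$ ranges over the labellings of $E$ with
  $\sigma_{a_i}=p_i$ and $\sigma_{b_j}=q_j$ for all $i,j$.
\end{lemma}

\section{The Token Machine}
\label{sec:machine}

\subsection{Diffusion and Collision Rules}

We recall the machine of~\cite{cvv}, in a notation that treats the two
directions alike.

\begin{definition}[Tokens and Token States]
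  A \emph{token} $(f\downarrow x)$ or $(f\uparrow x)$ consists of an
  edge $f$, a direction and a bit $x$. It \emph{heads to} the lower end
  of $f$ in the first case and to the upper end in the second. We write
  $\tk fwx$ for the token on $f$ that heads to $w$ and carries $x$. A
  \emph{token state} is a polynomial over $\mathbb C$ whose commuting
  variables are the tokens. Its \emph{terms} are its monomials with
  non-zero coefficients.
\end{definition}

Two opposite tokens on the same edge may \emph{collide}:
\[
  (f\downarrow x)(f\uparrow y)\ \rewrites_c\ \delta_{x,y}.
\]
A token heading to a generator $v$ may \emph{diffuse}:
\begin{equation}
  \label{eq:diffusion}
  \tk fvx\ \rewrites_d
  \sum_{\substack{\rho\in\bits^{E(v)}\\ \rho_f=x}}
  T_v(\rho)\prod_{g\in E(v)\setminus\{f\}}\tk g{g^v}{\rho_g}.
\end{equation}
Table~\ref{tab:rules} expands this formula for each generator, and the
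results are the rules of~\cite[Table~1]{cvv}. In each case there are at
most two terms. A token heading to a boundary vertex does not diffuse.

\begin{table}[ht]
  \centering
  \renewcommand{\arraystretch}{1.5}
  \begin{tabular}{|l|l|}
    \hline
    Generator $v$ & Result of diffusing $\tk fvx$\\
    \hline
    Green spider of angle $\alpha$
      & $\phase{\alpha x}\prod_{g\in E(v)\setminus\{f\}}\tk g{g^v}x$\\
    Cup or cap with edges $f,g$
      & $\tk g{g^v}x$\\
    Hadamard gate with edges $f,g$
      & $\frac{(-1)^x}{\sqrt2}\tk g{g^v}x
         +\frac1{\sqrt2}\tk g{g^v}{1-x}$\\
    \hline
  \end{tabular}
  \caption{The instances of rule~\eqref{eq:diffusion}.}
  \label{tab:rules}
\end{table}

\begin{definition}[Steps and Runs]
  A \emph{step} $s\rewrites s'$ diffuses one token in a term of $s$, and
  then performs collisions until the state is \emph{collision-free},
  that is, until none is possible. We also allow a step to select
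  several terms and diffuse one token in each; all our results hold with
  or without this freedom. A \emph{run} is a sequence of steps, and a
  state is \emph{terminal} if it admits no step.
\end{definition}

A step begins with a diffusion even when a collision is available. This
is why the state $(e\downarrow x)(e\uparrow x)$ does not simply rewrite
to $1$.

It is convenient to give the boundary vertices weights as well, with
values in the algebra of token states. For a boundary vertex $w$ with
edge $f$, we set
\[
  T_w(\sigma):=\tk fw{\sigma_f}.
\]
This is $(a_i\uparrow\sigma_{a_i})$ at the $i$th input and
$(b_j\downarrow\sigma_{b_j})$ at the $j$th output.

\subsection{Strong Normalization and Confluence}

For $U\subseteq W$, let $\partial U$ be the set of edges with exactly
one end in $U$, and $E[U]$ the set of edges with both ends in $U$.

\begin{definition}[Fronts and Values]
  Let $U\subseteq W$ contain no connected component of the graph (for
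  connected $D$, this means $U\neq W$). Let $\tau$ be a labelling of
  $\partial U$. The \emph{front} $M(U,\tau)$ is the product, over all
  $f\in\partial U$, of the token on $f$ that heads to the end in $U$ and
  carries $\tau_f$. Its \emph{value} is the token state
  \begin{equation}
    \label{eq:value}
    \val M(U,\tau):=\sum_{\sigma\in\bits^{E[U]}}\ \prod_{w\in U}
    T_w(\tau\cup\sigma).
  \end{equation}
\end{definition}

One should think of $U$ as the part of the diagram that the tokens have
yet to visit. The machine does not store $U$, but it can be read off the
tokens.

\begin{lemma}[Reading a Front]
  \label{lem:read}
  The monomial $M=M(U,\tau)$ determines $U$ and $\tau$. If none of its
  tokens heads to a generator, then $\val M=M$.
\end{lemma}

Hence $\val$ is well defined on fronts, and we extend it linearly to
their linear combinations. The next lemma is the central computation.

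\begin{lemma}[Advancing a Front]
  \label{lem:step}
  Suppose that a token of $M(U,\tau)$ heads to a generator $v$, and let
  $C=E(v)\setminus\partial U$. The step that diffuses this token is
  \begin{equation}
    \label{eq:step}
    M(U,\tau)\ \rewrites\ \sum_{\rho\in\bits^C}
    T_v(\tau\cup\rho)\,M(U\setminus\{v\},\tau\cup\rho).
  \end{equation}
  The right-hand side has at most two terms, and the two sides have the
  same value.
\end{lemma}

\begin{proposition}[Normal Forms]
  \label{prop:nf}
  Let $s$ be a linear combination of fronts. Every run from $s$ is
  finite, and every maximal run from $s$ ends in $\val s$.
\end{proposition}

\subsection{Semantics of Normal Forms}

The state $(e\downarrow x)(e\uparrow x)$ is not a front, but any step
turns it into a linear combination of fronts. This gives the main
theorem of~\cite{cvv}, together with its termination claim.

\begin{theorem}[Arbitrary Wire Initialisation]
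  \label{thm:main}
  Let $D$ be a connected ZX-diagram with inputs $a_1,\dots,a_n$ and
  outputs $b_1,\dots,b_m$, and let $e$ be any edge of $D$. For
  $x\in\bits$, every run from $(e\downarrow x)(e\uparrow x)$ is finite,
  and every maximal run ends in
  \begin{equation}
    \label{eq:tx}
    t_x:=\sum_{\substack{\sigma\in\bits^E\\ \sigma_e=x}}\
    \prod_{w\in W}T_w(\sigma).
  \end{equation}
  Moreover,
  \[
    t_0+t_1=\sum_{p\in\bits^n}\ \sum_{q\in\bits^m}
    \bra q\interp D\ket p\
    \prod_{j=1}^m(b_j\downarrow q_j)\prod_{i=1}^n(a_i\uparrow p_i).
  \]
\end{theorem}

\begin{example}
  Take a spider $u$ of angle $\alpha$ above a spider $v$ of angle
  $\beta$, joined by two edges $e$ and $g$, with an input $a$ at $u$ and
  an output $b$ at $v$. One run is
  \[
    (e\downarrow x)(e\uparrow x)
    \ \rewrites\
    \phase{\beta x}(e\uparrow x)(g\uparrow x)(b\downarrow x)
    \ \rewrites\
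    \phase{(\alpha+\beta)x}(a\uparrow x)(b\downarrow x).
  \]
  The middle term is a multiple of a front with $U=W\setminus\{v\}$. The
  second step, which includes a collision on $g$, removes $u$ from $U$.
  Summing over $x$ gives the polynomial of
  $\interp D=\ket0\!\bra0+\phase{(\alpha+\beta)}\ket1\!\bra1$.
\end{example}

\section{Extension to Other Initial States}
\label{sec:extension}

Nothing in this section is needed for Theorem~\ref{thm:main}. We first
observe that tokens placed on input wires already form a front.

\begin{corollary}[Input Tokens]
  \label{cor:input}
  Let $D$ be connected, let $\emptyset\neq J\subseteq\{1,\dots,n\}$, and
  let $r\in\bits^J$. Every run from $\prod_{i\in J}(a_i\downarrow r_i)$
  is finite, and every maximal run ends in
  \[
    \sum_{\substack{p\in\bits^n\\ p|_J=r}}\ \sum_{q\in\bits^m}
    \bra q\interp D\ket p\
    \prod_{j=1}^m(b_j\downarrow q_j)\prod_{i\notin J}(a_i\uparrow p_i).
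  \]
  A linear combination of such initial states ends in the corresponding
  combination of results.
\end{corollary}

The cases $|J|=1$ and $|J|=n$ are the Single-Token Input and Multi-Token
Input propositions of~\cite{cvv}.

We now relate fronts to the conditions on paths and cycles used there.
Given a monomial, the \emph{polarity} of an edge traversed from $u$ to
$w$ is the number of tokens on it heading to $w$ minus the number
heading to $u$. The polarity of a path or cycle is the sum over its
edges. A state is \emph{well-formed} if, in each term, every path has
polarity in $\{-1,0,1\}$. It is \emph{cycle-balanced} if, in each term,
every cycle has polarity $0$.

\begin{proposition}[Characterisation of Fronts]
  \label{prop:char}
  In any diagram, a monomial is a front if and only if it is
  well-formed, cycle-balanced and collision-free. Consequently
  $\rewrites$ is confluent on the states with these three properties,
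  and the normal form of such a state is its value.
\end{proposition}

For termination alone, one of the three properties is enough.

\begin{proposition}[Termination of Cycle-Balanced States]
  \label{prop:term}
  In any diagram, every run from a cycle-balanced state is finite.
\end{proposition}

\begin{remark}
  Two auxiliary statements of~\cite{cvv} need additional hypotheses, and
  we do not claim them in their original form.

  Uniqueness of normal forms is stated there without collision-freeness.
  Consider two spiders of angle $0$ in sequence, with input $a$ and
  output $b$. All polarities of
  $(a\downarrow0)(a\uparrow0)(b\downarrow1)(b\uparrow1)$ vanish, yet
  this state reaches both $(a\uparrow0)(b\downarrow0)$ and
  $(a\uparrow1)(b\downarrow1)$, depending on which token moves first.
  The initial states of Theorem~\ref{thm:main} also contain a collision,
  which is why our proof treats their first step separately.

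  The termination theorem there also has a converse: a well-formed state
  with no infinite run is cycle-balanced. Consider a bare wire $f$
  beside a circle made of a cap and a cup, and let $c$ be an edge of the
  circle. The state $(f\downarrow0)(f\uparrow1)(c\downarrow0)$ is
  well-formed and not cycle-balanced, but its only step leads to $0$.
  This converse plays no role in either proof of the main theorem.
\end{remark}

\section{Conclusion}

The ZX token machine contracts a tensor network one vertex at a time,
in an order that each term chooses for itself. Collisions keep the
tokens on the boundary of the unvisited part, and correctness reduces to
splitting one finite sum.

The weights enter the argument only through the shape of
rule~\eqref{eq:diffusion} and the bound on its number of terms. The
proofs of Proposition~\ref{prop:nf} and of formula~\eqref{eq:tx}
therefore apply to any finite set of labels and any complex weights on
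the generators, once the base $3$ of the termination measure is replaced
by a larger integer. This covers the machine for mixed processes
of~\cite{cvv}. Its labels are pairs of bits, a pure generator has weight
$T_v(\sigma)\overline{T_v(\sigma')}$, and the discard is a generator of
degree one with weight $\delta_{x,y}$ on the label $(x,y)$.

\appendix

\section{Proofs of Sections~\ref{sec:zx} and~\ref{sec:machine}}
\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
  For a generator, the formula is the definition. For the identity and
  the swap, the product is empty, and there is one admissible labelling
  or none, according to whether $p$ and $q$ agree along the wires. A
  labelling of $D_1\otimes D_2$ is a pair of labellings, so both sides
  are multiplicative under $\otimes$. A labelling of $D_2\circ D_1$ is a
  pair of labellings that agree on the joined edges. Grouping these by
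  their common restriction $z$ gives, by induction,
  $\sum_z\bra q\interp{D_2}\ket z\bra z\interp{D_1}\ket p
  =\bra q\interp{D_2\circ D_1}\ket p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:read}]
  Delete the edges that carry a token, namely those of $\partial U$, and
  call the components of the remaining graph \emph{pieces}. Each piece
  lies inside $U$ or outside $U$, and tokens only head to pieces inside
  $U$. Conversely, a piece inside $U$ is not a component of the original
  graph, so some deleted edge touches it, and the token on that edge
  heads to it. Thus $U$ is the union of the pieces to which a token
  heads, and $\tau$ is given by the bits of the tokens.

  Suppose that every token heads to a boundary vertex. The only edge of
  such a vertex has been deleted, so it is a piece by itself. Hence $U$
  consists exactly of these vertices and $E[U]=\emptyset$.
  Formula~\eqref{eq:value} becomes $\val M=\prod_{w\in U}T_w(\tau)=M$.
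\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
  We have $v\in U$. Put $U'=U\setminus\{v\}$ and
  $A=E(v)\cap\partial U$. Each edge of $A$ carries one token, heading to
  $v$. The edges of $C$ carry no token and join $v$ to $U'$. Therefore
  \[
    \partial U'=(\partial U\setminus A)\sqcup C
    \qquad\text{and}\qquad
    E[U]=C\sqcup E[U'].
  \]
  Let $f\in A$ be the edge of the diffusing token.
  Rule~\eqref{eq:diffusion} removes that token, sums over the labellings
  of $E(v)$ that agree with $\tau$ on $f$, and emits a token away from
  $v$ on every other edge of $E(v)$. On each $g\in A\setminus\{f\}$, the
  emitted token collides with the one already there. Both disappear, and
  the term survives exactly when the label of $g$ is $\tau_g$. On $C$,
  the emitted tokens stay and head to $U'$. No other token is affected
  and no other collision is possible. This proves~\eqref{eq:step}. The
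  diffusion creates at most two terms, and collisions create no more.

  The value of the right-hand side of~\eqref{eq:step} is
  \[
    \sum_{\rho\in\bits^C}T_v(\tau\cup\rho)
    \sum_{\sigma\in\bits^{E[U']}}\ \prod_{w\in U'}
    T_w(\tau\cup\rho\cup\sigma).
  \]
  Since $E[U]=C\sqcup E[U']$, this is the sum~\eqref{eq:value} that
  defines $\val M(U,\tau)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nf}]
  Fronts are collision-free, so a step applies~\eqref{eq:step} to the
  selected terms and leaves the others alone. By Lemma~\ref{lem:step}
  and linearity, the result is a linear combination of fronts with the
  same value.

  Let $\mu(s)$ be the sum of $3^{|U|}$ over the terms $M(U,\tau)$ of
  $s$. A step replaces the contribution $3^{|U|}$ of each selected term
  by at most $2\cdot3^{|U|-1}$, and merging or cancelling terms can only
  lower the total. The natural number $\mu(s)$ thus decreases strictly,
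  and every run is finite.

  In the last state $t$ of a maximal run, no token heads to a generator.
  Lemma~\ref{lem:read} gives $t=\val t=\val s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  If both ends of $e$ are boundary vertices, then $D$ is the single wire
  $e$. The state $(e\downarrow x)(e\uparrow x)$ is then terminal and
  equal to $t_x$.

  Otherwise a step is possible. Any first step diffuses the token
  heading to some end $v\in V$ of $e$, and leaves the token
  $\tk e{e^v}x$ in place. Every edge at $v$ then carries exactly one
  token, heading away from $v$, so there is no collision.
  By~\eqref{eq:diffusion}, the new state is
  \[
    s=\sum_{\substack{\rho\in\bits^{E(v)}\\ \rho_e=x}}
    T_v(\rho)\,M(W\setminus\{v\},\rho).
  \]
  These monomials are fronts because $D$ is connected. Since
  $E=E(v)\sqcup E[W\setminus\{v\}]$, formula~\eqref{eq:value} gives
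  $\val s=t_x$, whichever end $v$ was chosen. By
  Proposition~\ref{prop:nf}, every run from $s$ is finite and every
  maximal one ends in $t_x$.

  Finally, adding~\eqref{eq:tx} for $x=0$ and $x=1$ and writing out the
  boundary weights,
  \[
    t_0+t_1=\sum_{\sigma\in\bits^E}\ \prod_{v\in V}T_v(\sigma)
    \prod_{j=1}^m(b_j\downarrow\sigma_{b_j})
    \prod_{i=1}^n(a_i\uparrow\sigma_{a_i}).
  \]
  Group the labellings by their values $p$ on the inputs and $q$ on the
  outputs, and apply Lemma~\ref{lem:sum}.
\end{proof}

\section{Proofs of Section~\ref{sec:extension}}

\begin{proof}[Proof of Corollary~\ref{cor:input}]
  Let $U$ be $W$ without the boundary vertices of the inputs indexed by
  $J$. Then $\partial U=\{a_i: i\in J\}$ and
  $E[U]=E\setminus\partial U$, and the initial state is the front
  $M(U,r)$. By Lemma~\ref{lem:sum}, its value is the displayed
  polynomial. Proposition~\ref{prop:nf} applies to it and to linear
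  combinations of such fronts.
\end{proof}

For the last two proofs, call $h:W\to\mathbb Z$ a \emph{height} for a
monomial if each edge traversed from $u$ to $w$ has polarity
$h(u)-h(w)$. The polarity of a path is then the difference of the
heights of its endpoints. A monomial has a height if and only if it is
cycle-balanced: one defines $h$ along a spanning forest, and each
remaining edge closes a cycle. We normalise $h$ to have maximum $0$ on
each component, which makes it unique. In a collision-free monomial, an
edge between $u$ and $w$ carries exactly $|h(u)-h(w)|$ tokens, all
heading to the end of smaller height.

\begin{proof}[Proof of Proposition~\ref{prop:char}]
  A front $M(U,\tau)$ is collision-free, and has the height equal to
  $-1$ on $U$ and $0$ elsewhere. It is therefore cycle-balanced and
  well-formed.

  Conversely, let a monomial have the three properties, and let $h$ be
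  its height. Each vertex is joined by a path to a vertex of height $0$,
  so well-formedness forces $h$ to take its values in $\{-1,0\}$. The
  set $U=h^{-1}(-1)$ contains no component. There is exactly one token
  on each edge of $\partial U$, heading to $U$, and there are no others.
  So the monomial is a front.

  Any state reached from a linear combination $s$ of fronts is again
  one, with the same value. It rewrites to $\val s$ by
  Proposition~\ref{prop:nf}, which gives confluence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:term}]
  A collision changes no polarity. A diffusion at $v$ adds $1$ to the
  polarity of every edge at $v$, traversed away from $v$. Up to
  normalisation, it therefore adds $1$ to $h(v)$ and changes no other
  height. So all the states of the run are cycle-balanced, and after the
  first step they are also collision-free.

  Define the \emph{depth} of a cycle-balanced monomial as
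  $-\sum_{w\in W}h(w)\geq0$. If a token of a collision-free monomial
  heads to $v$, then $v$ has a neighbour of greater height, so $h(v)<0$.
  Adding $1$ to $h(v)$ then keeps $h$ normalised and lowers the depth by
  one. A diffusion thus replaces a term by at most two terms of smaller
  depth, and a collision replaces a term by at most one term of the same
  depth. The sum of $3^{\mathrm{depth}}$ over the terms decreases
  strictly at every step after the first.
\end{proof}

\end{document}
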